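\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bk}{{\bf k}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bP}{{\bf P}}
\newcommand{\be}{{\bf e}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cW}{{\cal W}}
\newcommand{\la}{\lessapprox}

\begin{document}

\begin{center}
{\Large\bf Thermal reaction rates in a finite volume: Size of the
correction, optimal time range, and chain diagrams}

\vspace{3ex}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The finite-volume correction to a reaction rate in a heat bath of
massless quanta is estimated for a periodic cube of volume $V=L^3$
and an interaction time $t\ge L$. At lowest order in the coupling,
its root mean square over the four-momentum transfer, away from the
light cone, is proved to be $O(L^\epsilon\sqrt{t/V})$ for every
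$\epsilon>0$. The infinite-volume rate therefore remains valid
almost up to $t\sim L^3$, far beyond the light-crossing time. This
range is shown to be optimal. For reactions among four or more hard
quanta, the uniform bound $O(L^\epsilon t/V)$ is obtained and shown
to be sharp. The estimate is extended to chain diagrams of every
order in the self-coupling of the bath.
\end{abstract}

\section{Introduction}

The rate of a reaction in a plasma is a thermal average of
zero-temperature transition probabilities. Its relation to thermal
amplitudes was found for decay and production in \cite{wel}, and
was studied with explicit switching functions in \cite{jl}.
Ni\'egawa \cite{nie} derived it to all orders for a generic reaction
in a periodic cube filled with massless quanta. He found that the
real-time Feynman rules hold there with no additional terms, momentum
integrals being replaced by sums (see also \cite{es}). The derivation
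was extended out of equilibrium in \cite{noo}.

This absence of finite-volume corrections concerns the {\em form} of
the formula. It leaves open whether the sums are close to the
integrals. In a box the spectrum is discrete, so the interaction time
$t$ cannot be taken infinite: the rate would be a sum of
$\delta$-functions. The actual question is how large $t$ may be for a
given side $L$, and how large the error then is.

The same question arises for smeared spectral densities in lattice
field theory, the smearing width being $1/t$. There the limit
$L\to\infty$ is taken first \cite{hmr}, and the corrections are known
as expansions for large $L$ at fixed width \cite{bul,bbh}. Such
expansions describe the regime in which a signal has not yet crossed
the box. Counting levels suggests that much more is true. At fixed
total momentum two quanta have of order $V$ levels per unit energy,
so the golden rule might hold up to $t\sim V$. But these levels are
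sums of square roots of integers, and level counting does not exclude
their clustering.

The purpose of this paper is to prove that the range does extend
almost to $t\sim V$. With the temperature as the unit, we show for
the lowest-order rates that
\begin{equation}
\mbox{r.m.s.\ correction}\ \le\ C_\epsilon L^\epsilon
\left(\frac1t+\sqrt{\frac tV}\,\right)
\label{intro}
\end{equation}
for all $t\ge1$. The mean is over the four-momentum transferred to
the bath. The box is the cube of \cite{nie}, and neither its shape
nor its size is averaged over. The Bose distribution is kept exactly,
without infrared or ultraviolet cutoff.

The precise statement is given in Sec.~2. In Sec.~3 we prove a sharp
bound on the fourth moment of the finite-volume propagator at
arbitrarily late times, and in Sec.~4 we deduce Eq.~(\ref{intro}).
Section~5 shows that the rate breaks down for $t\gg V$. In Sec.~6 we
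treat reactions among the quanta of the bath, where no mean is
needed, and in Sec.~7 chain diagrams of arbitrary order. Other
higher-order diagrams are not estimated. In Sec.~8 we compare the
results with earlier ones.

\section{Preliminary}

The bath consists of a massless neutral scalar field $\phi$ at
temperature $T=1$ in a periodic cube $\TT$ of volume $V=L^3$, with
$L$ large. (To restore units, read $t/V$ as $t/(T^2V)$.) Momenta lie
in $\Gamma_L=(2\pi/L){\mathbb Z}^3$, and $k=|\bk|$. The zero mode has
no Gibbs state and is left out of all mode sums. Time is denoted by
$s$. The Wightman function of the free bath is
\begin{equation}
D_L(s,\bx)=\frac1V\sum_{\bk}\sum_{\sigma=\pm}w_\sigma(k)\,
e^{i\bk\cdot\bx-i\sigma ks},\qquad
w_\sigma(k)=\frac{\theta(\sigma)+n_B(k)}{2k},
\end{equation}
where $n_B(k)=1/(e^k-1)$.

As in \cite{nie}, a nonthermalized field $\Phi$ couples to
$O=\,:\!\phi^\ell\!:/\ell!$. We take $\ell\ge2$ and normal order with
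respect to the vacuum. The coupling is $g\chi(s/t)$, where $t\ge1$
and $\chi\ge0$ is smooth, is supported in $[-1,1]$, and satisfies
$\int\chi^2=1$. With $\hat G(\omega)=\int ds\,e^{i\omega s}G(s)$, we
put
\[
G_\chi(y)=\int dy'\,\chi(y+y')\chi(y'),\qquad
F_t(\omega)=t\,|\hat\chi(t\omega)|^2 .
\]
The function $F_t$ is the Fourier transform of $G_\chi(s/t)$ and
tends to $2\pi\delta(\omega)$ as $t\to\infty$.

At lowest order, a four-momentum $Q=(E,\bP)$ with $\bP\in\Gamma_L$ is
transferred to the bath by the operator
$S_Q=\int ds\int_\TT d^3x\,\chi(s/t)e^{-iEs+i\bP\cdot\bx}O(s,\bx)$.
Summing over final states and averaging over initial ones gives
\begin{equation}
A_{L,t}(Q)\equiv\frac{\langle S_Q^\dagger S_Q\rangle}{tV}
=\int ds\,G_\chi(s/t)\int_\TT d^3x\,e^{iEs-i\bP\cdot\bx}
\langle O(s,\bx)O(0)\rangle .
\end{equation}
An on-shell $\Phi$ is absorbed at the rate $g^2A_{L,t}/2E$. For a
virtual $\Phi$ only the prefactor changes.

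Let $K_i=(\sigma_ik_i,\bk_i)$ and $\Omega=\sum_i\sigma_ik_i$. For a
reaction involving $r$ quanta, with squared amplitude
$\cW(Q;K_1,\dots,K_r)$, we define
\begin{equation}
A^{(r)}_{L,t}[\cW](Q)=\frac1{V^{r-1}}\sum_{\sigma_1,\dots,\sigma_r}\
\sum_{\bk_1+\dots+\bk_r=\bP}\cW\;F_t(E-\Omega)
\prod_{i=1}^rw_{\sigma_i}(k_i).
\label{Ar}
\end{equation}
Here $\cW$ is any smooth function on ${\mathbb R}^{4+4r}$ that is
polynomially bounded together with each of its derivatives. Wick's
theorem yields, for $\bP\neq0$,
\begin{equation}
A_{L,t}=\sum_{r+2j=\ell,\ r\ge1}\frac{(\Theta_L/2)^{2j}}{r!\,(j!)^2}
\,A^{(r)}_{L,t}[1],\qquad
\Theta_L=\frac1V\sum_{\bk}\frac{n_B(k)}k .
\label{wick}
\end{equation}
The usual rates $A_\infty$ and $A^{(r)}_\infty[\cW]$ result from
$V^{-1}\sum_{\bk}\to\int d^3k/(2\pi)^3$ and $F_t\to2\pi\delta$. In
particular $\Theta_\infty=1/12$.

Fix a compact set $\cK$ in the region $\bP\ne0$, $|E|\ne|\bP|$, and
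put
\begin{equation}
\|f\|_\cK^2=\frac1V\sum_{\bP\in\Gamma_L}\int_{(E,\bP)\in\cK}dE\,
|f(E,\bP)|^2 .
\end{equation}
Positive constants $c$ and $C$ never depend on $L$, $t$, or the time
scale $R$ introduced below. We write $X\la Y$ if
$X\le C_\epsilon L^\epsilon Y$ for every $\epsilon>0$. A quantity is
{\em negligible} if it is $O(L^{-N})$ for every $N$.

Our main result is the following. {\em For every $\ell\ge2$ and all
$t\ge1$,}
\begin{equation}
\|A_{L,t}-A_\infty\|_\cK\ \la\ \frac1t+\sqrt{\frac tV}\,.
\label{main}
\end{equation}
{\em The same bound holds for
$A^{(r)}_{L,t}[\cW]-A^{(r)}_\infty[\cW]$, for every $r\ge2$ and every
$\cW$ as above.}

The first term only reflects the finite energy resolution, and the
second dominates for $t\ge L$. If $L^\delta\le t\le V^{1-\delta}$
with $\delta>0$, Chebyshev's inequality shows that the correction
tends to zero outside a vanishing fraction of $\cK$.

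\section{Fourth moment of the propagator}

In this section we establish the estimates on which the rest of the
paper depends. A {\em weight} is a function $a(\bk)$, smooth for
$\bk\ne0$, such that for all $\alpha$ and $N$
\begin{equation}
|\partial^\alpha a(\bk)|\le C_{\alpha N}\,k^{-2-|\alpha|}(1+k)^{-N}.
\label{weight}
\end{equation}
This allows the Bose singularity $n_B/k\sim k^{-2}$. A weight is
{\em hard} if it vanishes in a fixed neighborhood of $\bk=0$. Each
bound below involves only finitely many of the $C_{\alpha N}$ and
depends on them polynomially. Given a weight and a sign $\sigma$, put
\[
u(s,\bx)=\int\frac{d^3k}{(2\pi)^3}\,a(\bk)e^{i\bk\cdot\bx-i\sigma ks},
\qquad
u_L(s,\bx)=\frac1V\sum_{\bk}a(\bk)e^{i\bk\cdot\bx-i\sigma ks}.
\]
Both functions are bounded.

In the rest of this section the weights are hard. Poisson summation
then gives the sum over images
$u_L(s,\bx)=\sum_{\bn\in{\mathbb Z}^3}u(s,\bx+\bn L)$. Stationary
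phase \cite{sog} gives the standard bound
\begin{equation}
|u(s,\bx)|\le C_N(1+|s|)^{-1}\bigl(1+\bigl||\bx|-|s|\bigr|\bigr)^{-N}.
\label{disp}
\end{equation}
Each image is thus a spherical shell of unit thickness. For
$|s|\le L/5$ the shells do not meet, and
\begin{equation}
\int_{|s|\le L/5}ds\int_\TT d^3x\,|u_L|^4\le C .
\label{early4}
\end{equation}

Let $I_R=\{s:R\le|s|\le4R\}$. We shall prove that, {\em for all
$R\ge L/10$,}
\begin{equation}
\int_{I_R\times\TT}|u_L|^4\ \la\ \frac1R+\frac RV\,.
\label{four}
\end{equation}
The second term cannot be improved. Indeed, for $a\not\equiv0$ we
have $\int_\TT|u_L|^2=V^{-1}\sum|a|^2\ge c$, so that at every time
\begin{equation}
\int_\TT d^3x\,|u_L|^4\ge c/V .
\label{lower}
\end{equation}

We also need the products of {\em different} images. For $r$ hard
weights, with arbitrary signs, define
\[
\Delta_r(s,\bx)=\prod_{i=1}^ru_{i,L}(s,\bx)
-\sum_{\bn}\prod_{i=1}^ru_i(s,\bx+\bn L).
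\]
We shall prove that, {\em for $L/10\le R\le V^{1/2}$,}
\begin{equation}
\int_{I_R\times\TT}|\Delta_2|^2\la\frac RV,\qquad
\int_{I_R\times\TT}|\Delta_r|\la\frac RV\quad(r\ge4).
\label{cross}
\end{equation}

\subsection{Analysis of overlapping images}

The arithmetic input is the following inequality. Let $d\ge1$ and
$0<h\le1$, let $\xi$ be any real function on ${\mathbb Z}^3$, and put
\[
m(\bz)=\#\{\bn\in{\mathbb Z}^3:\ 0<|\bn|\le d,\
|\bz\cdot\bn-\xi(\bn)|\le h\}.
\]
In Appendix A we show that, with an absolute constant $C$,
\begin{equation}
\int_{|\bz|\le1}d^3z\,m(\bz)^3\le C(\mu+\mu^3)\ln(2d/h),
\qquad\mu=d^2h .
\label{count}
\end{equation}

Assume $L/10\le R\le V$. Take a small $\delta>0$ and set
\begin{equation}
B=L^\delta,\qquad\nu=\max\Bigl(1,\frac{R^2}{BV}\Bigr)\le\frac RB\,.
\label{nu}
\end{equation}
About $R^2/V$ shells pass through a typical point. We shall cut them
into about $\nu$ sectors, so that within one sector they barely
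overlap. Choose a maximal $\nu^{-1/2}$-separated set of unit vectors
$\be_\tau$. For $\nu=1$ take just one vector. Let
$I_R^*=\{s:R/2\le|s|\le8R\}$ and
\begin{equation}
Y_\tau=\bigl\{(s,\bx):\ s\in I_R^*,\ \ \bigl||\bx|-|s|\bigr|\le C_1B^2,
\ \ |\bx-s\be_\tau|\le C_1BR\nu^{-1/2}\bigr\},
\end{equation}
where $C_1$ is a large constant. For $\nu=1$ this is the whole shell.
A point belongs to at most $CB^2$ of the sets $Y_\tau$. Hence, at
fixed $\bx$,
\begin{equation}
\sum_\tau\int ds\,1_{Y_\tau}(s,\bx)\le CB^4\,1_{|\bx|\le10R}\,.
\label{vol}
\end{equation}

Let $M_\tau(s,\bx)$ be the number of $\bn$ with
$(s,\bx+\bn L)\in Y_\tau$. Suppose that both $(s,\bx)$ and
$(s,\bx+\bn L)$ lie in $Y_\tau$. Then
$\bigl||\bx+\bn L|^2-|\bx|^2\bigr|\le CB^2R$, and with
$\bz=\bx/(10R)$ we obtain
\[
|\bn|\le d\equiv\frac{CBR}{L\nu^{1/2}},\qquad
\Bigl|\bz\cdot\bn+\frac{L|\bn|^2}{20R}\Bigr|\le h\equiv\frac{CB^2}L .
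\]
Therefore $M_\tau-1\le m(\bz)$ on $Y_\tau$, where $m$ depends on
neither $s$ nor $\tau$, and $\mu=CB^4R^2/(\nu V)\le CB^5$. We use one
factor $M_\tau$ to unfold the integral over $\TT$, and then apply
Eqs.~(\ref{vol}) and (\ref{count}):
\begin{equation}
\sum_\tau\int_{I_R^*\times\TT}M_\tau(M_\tau-1)^3
=\sum_\tau\int_{Y_\tau}(M_\tau-1)^3
\le CB^{C}R^3\,\frac{R^2}{\nu V}\,.
\label{fact}
\end{equation}
For integers $M\ge0$ one has $M^4\le M+8M(M-1)^3$. Equations
(\ref{nu}), (\ref{vol}) and (\ref{fact}) thus give
\begin{equation}
\sum_\tau\int_{I_R^*\times\TT}M_\tau^4\le CB^CR^3 .
\label{M4}
\end{equation}
The exponents of $B$ are absolute constants and $\delta$ is
arbitrary, so powers of $B$ are absorbed in the symbol $\la$.

We can now prove Eq.~(\ref{cross}). For $R\le V^{1/2}$ we have
$\nu=1$ and a single function $M$. By Eq.~(\ref{disp}),
$|\Delta_r|\le CR^{-r}(M^r-M)$ up to a negligible term. For $r=2$ we
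use $(M^2-M)^2\le2M(M-1)^3$. For $r\ge4$ we use
$M^r-M\le4rM^{r-4}\,M(M-1)^3$, together with the trivial bound
$M\le C(R/L)^2\le CR$. In both cases the integrand in
Eq.~(\ref{cross}) is at most $CR^{-4}M(M-1)^3$, up to a negligible
term, and Eq.~(\ref{fact}) gives the result.

\subsection{Decoupling of the sectors, $R\le V$}

We turn to Eq.~(\ref{four}). By $s\to-s$ we may take $\sigma=+$. We
may also assume that $a$ is supported in a fixed annulus. To see
this, split a hard weight into smooth dyadic pieces
$k\sim\kappa\ge c$. Rescaling a piece to $k\sim1$ replaces $(L,R)$ by
$(\kappa L,\kappa R)$. This costs a fixed power of $\kappa$, which is
outweighed by the decay in Eq.~(\ref{weight}).

Split $a$ smoothly into angular caps $\gamma$ of aperture $R^{-1/2}$,
as in \cite{sss}. Consider a cap with axis $\be$, and use the
variables $\bk\cdot\be$ and $R^{1/2}\bk_\perp$. For $|s|\le8R$, the
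phase $s(k-\bk\cdot\be)$ has bounded derivatives of all orders in
these variables. Integration by parts gives
\begin{equation}
|u_\gamma(s,\bx)|\le C_NR^{-1}
\bigl(1+|\bx\cdot\be-s|+R^{-1/2}|\bx_\perp|\bigr)^{-N}.
\end{equation}
Even after summing over caps and images, the contribution from
outside the regions $|\bx\cdot\be-s|\le B$,
$|\bx_\perp|\le BR^{1/2}$ is negligible. A point with $s\in I_R^*$
lies in at most $CB^2$ of these regions.

Assign each cap to the nearest $\be_\tau$, and let $u_\tau$ be the
sum of the $u_\gamma$ assigned to it. Since $\nu\le R$, the regions
of these caps lie in $Y_\tau$ for $s\in I_R^*$. Consequently
$|u_{\tau,L}|\le CB^2R^{-1}M_\tau$ up to a negligible term, and
Eq.~(\ref{M4}) gives
\begin{equation}
\sum_\tau\int_{I_R^*\times\TT}|u_{\tau,L}|^4\le CB^C/R .
\label{sector}
\end{equation}

To add up the sectors we use the decoupling theorem of Bourgain and
Demeter (\cite{bd}, Theorem 1.2 with $n=p=4$), in its usual form for
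boundedly overlapping sectors. Let the Fourier transforms of
functions $f_\tau$ on ${\mathbb R}^4$ be supported within distance
$1/\nu$ of the cone $k_0=k$ over a fixed annulus, in boundedly
overlapping sectors of aperture $O(\nu^{-1/2})$. Then, for every
$\epsilon>0$,
\begin{equation}
\Bigl\|\sum_\tau f_\tau\Bigr\|_4\le C_\epsilon\nu^\epsilon
\Bigl(\sum_\tau\|f_\tau\|_4^2\Bigr)^{1/2}.
\label{BD}
\end{equation}

We apply this to
$f_\tau=u_{\tau,L}(s,\bx)\,\varphi((s-s_0)/\nu)\,\varphi_3(\bx/X)$.
Here $\varphi$ and $\varphi_3$ are nonzero Schwartz functions with
Fourier support in a small ball, and $|\varphi|\ge1$ on $[-1,1]$.
Take the fourth power, divide by $X^3$, and let $X\to\infty$.
Periodicity in $\bx$ and the Cauchy--Schwarz inequality in $\tau$
give
\[
\int_{|s-s_0|\le\nu}ds\int_\TT|u_L|^4\le C_\epsilon\nu^{1+4\epsilon}
\sum_\tau\int ds\,\Bigl|\varphi\Bigl(\frac{s-s_0}\nu\Bigr)\Bigr|^4
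\int_\TT|u_{\tau,L}|^4 .
\]
Now sum over points $s_0\in I_R$ spaced by $\nu$. Times outside
$I_R^*$ have $|s-s_0|\ge R/2\ge B\nu/2$ and contribute negligibly.
From Eqs.~(\ref{sector}) and (\ref{nu}),
\[
\int_{I_R\times\TT}|u_L|^4\le C_\epsilon B^C\nu^{4\epsilon}\frac\nu R
\le C_\epsilon B^CV^{4\epsilon}\Bigl(\frac1R+\frac RV\Bigr).
\]
This is Eq.~(\ref{four}) for $R\le V$.

\subsection{The case $R>V$}

Let ${\cal N}$ be the number of quadruples of lattice momenta in the
annulus with $\bk_1+\bk_2=\bk_3+\bk_4$ and
$|k_1+k_2-k_3-k_4|\le1/V$. Insert $|\varphi((s-s_0)/V)|^2$ and expand
the fourth power. For every $s_0$ we find
\[
\int_{|s-s_0|\le V}ds\int_\TT|u_L|^4\le CV^{-2}{\cal N}.
\]
Let $u^+_L$ belong to a nonnegative hard weight equal to $1$ on the
annulus. The Fourier transform of $\max(0,1-|s|/V)$ is nonnegative,
and is at least $cV$ for $|\omega|\le1/V$. Hence
\[
V^{-2}{\cal N}\le C\int_{|s|\le V}ds\int_\TT|u_L^+|^4\la1 ,
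\]
by Eq.~(\ref{early4}) and the case already proved. Covering $I_R$ by
$O(R/V)$ intervals of length $2V$ completes the proof of
Eq.~(\ref{four}).

\section{Derivation of the bound on the correction}

In this section we prove Eq.~(\ref{main}). We first treat products of
weights. For use in Sec.~7, we allow time ordering. A {\em window} is
a function $G$ supported in $|s|\le4t$ that obeys
$|G^{(j)}(s)|\le C_j|s|^{-j}$ for $s\ne0$ and all $j\ge0$. Splitting
the Fourier integral smoothly at $|s|\sim1/|\omega|$ and integrating
the outer part by parts twice gives $|\hat G(\omega)|\le C/|\omega|$.

For $r\ge2$ weights $a_i$ and signs $\sigma_i$, put
\begin{align}
J_L[G](Q)&=\int ds\,G(s)\int_\TT d^3x\,e^{iEs-i\bP\cdot\bx}
\prod_iu_{i,L}\nonumber\\
&=\frac1{V^{r-1}}\sum_{\bk_1+\dots+\bk_r=\bP}\hat G(E-\Omega)
\prod_ia_i(\bk_i).
\label{J}
\end{align}
Define $J_\infty[G]$ in the same way with integrals. We shall show
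that
\begin{equation}
\|J_L[G]-J_\infty[G]\|_\cK\ \la\ \frac1L+\sqrt{\frac tV}\,.
\label{JJ}
\end{equation}
By Plancherel's theorem, the norm $\|\cdot\|_\cK$ of a Fourier
transform is at most $\sqrt{2\pi}$ times the $L^2$ norm on
${\mathbb R}\times\TT$. If all the weights vanish near $\bk=0$, the
difference in Eq.~(\ref{JJ}) is the Fourier transform of $G\Delta_r$.

We make two decompositions. First, choose $c_0>0$ such that $|\bP|$
and $\bigl||E|-|\bP|\bigr|$ exceed $4rc_0$ on a neighborhood of
$\cK$. Split each weight into a hard part and a {\em soft} part
supported in $k\le c_0$. On this neighborhood, terms with no hard
factor vanish. Terms with exactly one hard factor have
$\bigl||\Omega|-|\bP|\bigr|\le2rc_0$, so that
\begin{equation}
|E-\Omega|\ge2rc_0 .
\label{off}
\end{equation}
For any term with a hard factor,
$V^{1-r}\sum\prod|a_i|$ is bounded by the supremum of that factor
times $\prod V^{-1}\sum|a_i|$ over the other factors. The same holds
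for the integrals.

Second, let $0\le\eta\le1$ be smooth, equal to $1$ on $[-1,1]$, and
supported in $[-2,2]$. Write $G=G_0+\sum_RG_R$, where
\[
G_0=G\,\eta(10s/L),\qquad G_R=G\,[\eta(s/2R)-\eta(s/R)],
\]
and $R=2^jL/10\le4t$ with $j\ge0$. Then $G_0$ is supported in
$|s|\le L/5$ and $G_R$ in $I_R$. Moreover,
\begin{equation}
|\hat G_R(\omega)|\le C_NR(1+R|\omega|)^{-N}.
\label{GR}
\end{equation}

\subsection{The infinite-volume density}

We have $J_\infty[G](Q)=\int(d\omega/2\pi)\hat G(E-\omega)
\rho(\omega,\bP)$, where
\[
\rho(Q)=\int\prod_i\frac{d^3k_i}{(2\pi)^3}a_i(\bk_i)\,
(2\pi)^4\delta^4\Bigl(Q-\sum_iK_i\Bigr).
\]
For $\bP\neq0$ this is a finite measure in the energy, weakly
continuous in $\bP$. We claim that it is a smooth function near
$\cK$.

Suppose that $a_1$ and $a_2$ are hard. For $r=2$, the bipolar
coordinates $d^3k_1=k_1k_2\,dk_1\,dk_2\,d\phi/|\bP|$ give
$|\rho|\le C/|\bP|$. For further factors take radial majorants
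$\bar a_i\ge|a_i|$. Newton's theorem gives
$\int d^3k\,\bar a_i/|\bP-\bk|\le|\bP|^{-1}\int\bar a_i$, and hence
\begin{equation}
|\rho(E,\bP)|\le\frac C{|\bP|}\prod_{i\ge3}\int d^3k\,\bar a_i
\qquad\mbox{for all }E.
\label{rho}
\end{equation}
Terms with fewer than two hard factors vanish near $\cK$ by
Eq.~(\ref{off}). Thus $\rho$ is bounded near $\cK$ for arbitrary
weights.

Now $\rho$ is a convolution of measures on the light cone. The
generators of dilations and Lorentz transformations, acting on
measures, obey the Leibniz rule for convolution. Each of them
replaces $a_i$ by $-\nabla\cdot({\bf v}a_i)$, with ${\bf v}(\bk)$
homogeneous of degree one, and this is again a weight. Any product of
generators applied to $\rho$ is therefore bounded near $\cK$. The
generators span all four directions where $Q^2\ne0$, which proves the
claim.

Split $\rho(\omega,\bP)$ smoothly into a part near $\omega=E$ and a
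remainder. The first part has a rapidly decreasing Fourier transform.
For the second we use the decay of $\hat G$. Uniformly on $\cK$,
\begin{equation}
J_\infty[G]=O(1),\quad J_\infty[G_R]=O(R^{-N}),\quad
J_\infty[G_\chi(\cdot/t)]=\rho+O(1/t).
\label{inf}
\end{equation}

\subsection{Analysis of early times}

Put $\kappa=L^{-1+\delta}$. From each soft factor split off smoothly
an {\em infrared} part supported in $k\le2\kappa$, so that the rest
vanishes for $k\le\kappa$. Both $V^{-1}\sum|a|$ and $\int|a|$ are
$O(\kappa)$ for an infrared part.

(a) Terms with no infrared factor.

Let $|s|\le L/5$ and $|\bx|\ge L/4$. The gradient of the phase in
$u_i$ is then at least $|\bx|/5$, and integration by parts gives
$|u_i|\le C_N(\kappa|\bx|)^{-N}$. At most one image of any point lies
in $|\bx|<L/4$. Hence $\Delta_r$ is negligible, and so is
$J_L[G_0]-J_\infty[G_0]$, uniformly in $Q$.

(b) Terms with an infrared factor and exactly one hard factor.

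Equation (\ref{off}) gives $|\hat G_0(E-\Omega)|\le C$. Both
$J_L[G_0]$ and $J_\infty[G_0]$ are then $O(\kappa)$ on $\cK$.

(c) Terms with an infrared factor and at least two hard factors.

Estimate two hard factors in $L^4$ by Eq.~(\ref{early4}), and the
other factors by their suprema. This gives
$\|J_L[G_0]\|_\cK\le C\kappa$. By Eq.~(\ref{rho}), $\rho(\cdot,\bP)$
is $O(\kappa)$ in $L^\infty$. It is also $O(\kappa)$ in $L^1$, and
hence in $L^2$. Since $G_0$ is bounded,
$\|J_\infty[G_0]\|_\cK\le C\kappa$.

Adding the three cases, we obtain
\begin{equation}
\|J_L[G_0]-J_\infty[G_0]\|_\cK\la1/L .
\label{earlyJ}
\end{equation}
The same splitting, applied to a single weight at $s=0$ and $\bx=0$,
gives $|u_L(0)-u(0)|\la1/L$. In particular
\begin{equation}
|\Theta_L-\Theta_\infty|\la1/L .
\label{tad}
\end{equation}

\subsection{Analysis of late times}

We show that, for each $R$,
\begin{equation}
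\|J_L[G_R]-J_\infty[G_R]\|_\cK\la\sqrt{R/V}.
\label{lateJ}
\end{equation}
By Eq.~(\ref{inf}), $J_\infty[G_R]$ is negligible. By
Eqs.~(\ref{off}) and (\ref{GR}), so are the terms of $J_L[G_R]$ with
one hard factor. We may thus assume that $a_1$ and $a_2$ are hard.
H\"older's inequality and Eq.~(\ref{four}) give
\begin{equation}
\|J_L[G_R]\|_\cK\la\Bigl(\frac1R+\frac RV\Bigr)^{1/2}
\prod_{i\ge3}\ \sup_{I_R\times\TT}|u_{i,L}| .
\label{hol}
\end{equation}

(a) $R>V^{1/2}$.

Here $1/R<R/V$, so Eq.~(\ref{hol}) suffices.

(b) $R\le V^{1/2}$ and $r=2$.

Equation (\ref{lateJ}) follows from the first bound in
Eq.~(\ref{cross}).

(c) $R\le V^{1/2}$ and $r\ge3$.

Split $a_3$ into dyadic pieces $k\sim q$. Only those with
$q\ge1/L$ meet the lattice. For $s\in I_R$, the rescaled form of
Eq.~(\ref{disp}) bounds the infinite-volume function of such a piece
by
\[
C_N(1+q)^{-N}R^{-1}\bigl(1+q\bigl||\bx|-|s|\bigr|\bigr)^{-N}.
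\]
The sum of the last factor over images is $O(R^2/L^2)$. Summing over
$q$ gives $\sup|u_{3,L}|\la R/L^2$. The right-hand side of
Eq.~(\ref{hol}) is then $\la R^{1/2}/L^2\le\sqrt{R/V}$.

This proves Eq.~(\ref{lateJ}). Summing it over dyadic $R\le4t$ and
adding Eq.~(\ref{earlyJ}) proves Eq.~(\ref{JJ}).

\subsection{The thermal factors}

The function $w_+$ is not a weight, since it decreases only as $1/k$.
However,
\begin{equation}
\prod_iw_{\sigma_i}(k_i)=e^{\Omega/2}\prod_iv(k_i),\qquad
v(k)=\frac1{4k\sinh(k/2)},
\label{kms}
\end{equation}
and $v$ is a weight. Let $\psi(\Omega)$ be a smooth function of
compact support, equal to $1$ for $|\Omega|\le1+\max_\cK|E|$. Insert
$1=\psi+(1-\psi)$ into Eq.~(\ref{Ar}).

The part with $1-\psi$ does not contribute to $A^{(r)}_\infty$ on
$\cK$. In the finite-volume sum it has
$F_t(E-\Omega)\le C_Nt^{-N}(1+|\Omega|)^{-N}$. We also have
\begin{equation}
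\sum_ik_i\le|\Omega|+2\sum_{\sigma_i=-}k_i ,
\label{uv}
\end{equation}
and $w_-$ decreases exponentially. The summand is therefore at most
$C_Nt^{-N}\prod k_i^{-2}(1+k_i)^{-N}$ for every $N$. Since some $k_i$
is at least $|\bP|/r$, this part is $O(t^{-N})$.

In the other part, put $\langle K\rangle=(1+K_0^2+k^2)^{1/2}$. After
multiplication by a cutoff in $Q$ equal to $1$ on $\cK$, the function
\[
\psi(\Omega)\,e^{\Omega/2}\,\cW\prod_ie^{-\langle K_i\rangle/4}
\]
is a Schwartz function on ${\mathbb R}^{4+4r}$. Its Fourier
representation expresses this part as a superposition of the sums
(\ref{J}), multiplied by phases $e^{iy_0\cdot Q}$. The window is
$G_\chi(s/t)$, and the weights are
$a_i=v(k_i)\,e^{\langle K_i\rangle/4}e^{iy_i\cdot K_i}$. Their
constants in Eq.~(\ref{weight}) grow polynomially in $y_i$, whereas
the coefficients of the superposition decrease faster than any power.
Equations (\ref{JJ}) and (\ref{inf}) now give the bound (\ref{main})
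for $A^{(r)}[\cW]$, because $1/L\le\max(1/t,\sqrt{t/V})$.

Finally, the term $r=1$ of Eq.~(\ref{wick}) is $O(t^{-N})$ on $\cK$,
and the coefficients in that equation are controlled by
Eq.~(\ref{tad}). This proves Eq.~(\ref{main}).

\section{Breakdown for $t\gg V$}

In this section we show that the time range cannot be enlarged.
{\em Let $\ell$ be even and let $\cK$ have an interior point. Then}
\begin{equation}
\|A_{L,t}-A_\infty\|_\cK\ge c\sqrt{t/V}\qquad\mbox{\em for }t\ge CV .
\label{sharp}
\end{equation}
Together with Eq.~(\ref{main}), this fixes the size of the correction
for $t\ge CV$ up to a factor $L^\epsilon$.

All terms of Eq.~(\ref{wick}) are nonnegative and
$\Theta_L\to1/12$, so $A_{L,t}\ge cA^{(2)}_{L,t}[1]$. For $\ell>2$
this term describes reactions in which the remaining quanta are
absorbed and re-emitted in the same modes. An interior point of $\cK$
is a sum of two nonzero null vectors. There are consequently at least
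$cV^2$ lattice pairs with $w_{\sigma_1}w_{\sigma_2}\ge c$ whose total
four-momentum lies in a small ball around that point. Square
Eq.~(\ref{Ar}) and keep only the diagonal terms of these pairs:
\[
\|A_{L,t}\|_\cK^2\ge\frac c{V^3}\,V^2\int_{|\omega|\le c}d\omega\,
F_t(\omega)^2\ge\frac{ct}V .
\]
Since $A_\infty$ is bounded on $\cK$, Eq.~(\ref{sharp}) follows.

The large mean square comes from narrow peaks, between which the
two-quantum rate disappears. To see this, use the subadditivity of
the square root and the bound
$\int_{|E|\le C}dE\,F_t(E-\Omega)^{1/2}\le
C_Nt^{-1/2}(1+|\Omega|)^{-N}$. The sum over $\bk_1$ and $\bk_2$ is
$O(V^2)$ by Eq.~(\ref{uv}), so that
\begin{equation}
\frac1V\sum_{\bP}\int_{(E,\bP)\in\cK}dE\,
\bigl(A^{(2)}_{L,t}[1]\bigr)^{1/2}\le C\sqrt{V/t}\,.
\end{equation}
For $\ell=2$ and most $Q$, the rate therefore approaches the positive
value $A_\infty(Q)$ when $L^\delta\le t\le V^{1-\delta}$, and
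approaches zero when $t/V\to\infty$.

The mean over $Q$ cannot be dropped from Eq.~(\ref{main}). Take $E=0$
and $\bP=(p,0,0)$, with $p\in(4\pi/L){\mathbb Z}$ of order one. The
pairs $\bk_{1,2}=(p/2,\pm\bk_\perp)$ with $\sigma_1=-\sigma_2$ have
$\Omega=0$, and at least $cL^2$ of them have $k_i$ of order one. At
such a $Q$ we have $A^{(2)}_{L,t}[1]\ge ct/L$, which is large as soon
as $t\gg L$.

\section{Reactions among the quanta of the bath}

Consider the rate per unit volume of a reaction among $r$ quanta of
the bath, with momenta in prescribed smooth bins. This is the
lowest-order form of the rate in Sec.~5 of \cite{nie}, summed over
the bins. It is given by Eq.~(\ref{Ar}) at $Q=0$, with the bins and
the choice of signs included in $\cW$.

{\em Let $r\ge4$. Let $\cW$ be independent of $Q$, with compact
support on which no $\bk_i$ vanishes. Then, for all $t\ge1$,}
\begin{equation}
\sup_{Q\in{\mathbb R}\times\Gamma_L}
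\bigl|A^{(r)}_{L,t}[\cW](Q)-A^{(r)}_\infty[\cW](Q)\bigr|
\ \la\ \frac1t+\frac tV\,.
\label{point}
\end{equation}

By Fourier expansion of $\cW$, it suffices to treat Eq.~(\ref{J})
with $r$ hard weights and $G=G_\chi(s/t)$. Equation (\ref{disp})
gives
\begin{equation}
\int_{{\mathbb R}^3}d^3x\prod_i|u_i|\le C(1+|s|)^{-2}.
\label{tail}
\end{equation}
Thus $\rho$ is the Fourier transform of an integrable function. Since
$|1-G_\chi(y)|\le C\min(1,y^2)$, we have
$|J_\infty[G]-\rho|\le C/t$ for all $Q$.

The contribution of $G_0$ to $J_L-J_\infty$ is negligible by case (a)
of Sec.~4.2. For $R\le V^{1/2}$ the contribution of $G_R$ is
$\la R/V$ by the second bound in Eq.~(\ref{cross}). For $R>V^{1/2}$,
H\"older's inequality for four factors and Eq.~(\ref{four}) give
$|J_L[G_R]|\la R/V$, while Eq.~(\ref{tail}) gives
$|J_\infty[G_R]|\le C/R\le CR/V$. The sum over $R$ proves
Eq.~(\ref{point}).

The term $t/V$ is really present, even in the range where it is
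small. Take two incoming and two outgoing quanta and, on the mass
shell, $\cW=e^{-\Omega/2}\prod_if(k_i)$, where $f\ge0$ is a nonzero
smooth bin in $k>0$. The first factor equals $1$ when energy is
conserved. By Eq.~(\ref{kms}), with $a=fv$,
\[
A^{(4)}_{L,t}[\cW](0)=\int ds\,G_\chi(s/t)\int_\TT d^3x\,|u_L|^4 .
\]
Let $t\ge V^{1/2+\delta}$. By the estimates just given, $G_0$ and the
$G_R$ with $R\le V^{1/2}$ together contribute
$A^{(4)}_\infty[\cW](0)+O(L^\epsilon V^{-1/2})$. The rest of the
window is nonnegative and has integral at least $ct$. Using
Eq.~(\ref{lower}), we conclude that for large $L$
\begin{equation}
\frac{ct}V\ \le\ A^{(4)}_{L,t}[\cW](0)-A^{(4)}_\infty[\cW](0)
\ \la\ \frac tV\qquad(t\ge V^{1/2+\delta}).
\end{equation}

\section{Chain diagrams}

We now add a self-interaction
$\lambda\chi(s/t)\!:\!\phi^{\ell'}\!:\!/\ell'!$. Time-ordered loops
need an ultraviolet regulator, so we multiply each mode of $\phi$ by
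a real radial Schwartz function $f(k)$. The functions $f^2w_\sigma$
are then weights. By a {\em chain} we mean a real-time diagram with
vertices $0,1,\dots,p$, of either type, in which the vertices $j-1$
and $j$ are joined by $r_j\ge2$ lines. The two $\Phi$'s attach to the
end vertices, and the only other lines are tadpoles. For $\ell=2$ and
$\ell'=4$ these are the bubble chains, which occur at every order in
$\lambda$.

Let $\Pi_{j,L}(s,\bP)$ be the spatial Fourier transform of the
product of the $r_j$ propagators. Apart from constant factors and
tadpoles, the chain has the value
\begin{equation}
{\cal A}_{L,t}(Q)=\frac1t\int\prod_{j=0}^pds_j\,\chi(s_j/t)
\prod_{j=1}^pe^{iE(s_{j-1}-s_j)}\,\Pi_{j,L}(s_{j-1}-s_j,\bP).
\label{chain}
\end{equation}
Let ${\cal A}_{\infty,t}$ be the same diagram in infinite volume,
with the same switching. We show that, {\em for every chain and all
$t\ge1$,}
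\begin{equation}
\bigl\|\min\bigl(1,|{\cal A}_{L,t}-{\cal A}_{\infty,t}|\bigr)
\bigr\|_\cK\ \la\ \frac1t+\sqrt{\frac tV}\,.
\label{chainb}
\end{equation}
The correction thus tends to zero for most $Q$ in the same time range
as at lowest order. The constant depends on the diagram.

In Eq.~(\ref{chain}) we may multiply each $\Pi_{j,L}(s,\bP)$ by
$\eta(s/2t)$. Call the time Fourier transform of this product
$\tilde\Pi_{j,L}$. On each half-line $s>0$ and $s<0$, every real-time
propagator equals the regulated $D_L(s,\bx)$ or $D_L(-s,-\bx)$. Hence
$\tilde\Pi_{j,L}$ is a finite sum of expressions (\ref{J}), with the
windows $\theta(\pm s)\eta(s/2t)$. Fourier inversion gives
\[
{\cal A}_{L,t}(Q)=\int\frac{d^py}{(2\pi)^p}
\prod_{j=0}^p\hat\chi(y_j-y_{j+1})
\prod_{j=1}^p\tilde\Pi_{j,L}(E+y_j/t,\bP),
\]
where $y_0=y_{p+1}=0$. The first product is at most
$C\prod_{j=1}^p(1+|y_j|)^{-4}$. Define
\[
e_j(Q)=\int\frac{dy}{(1+|y|)^4}\,
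\bigl|\tilde\Pi_{j,L}-\tilde\Pi_{j,\infty}\bigr|(E+y/t,\bP).
\]
For $|y|\le ct$ we apply Eq.~(\ref{JJ}) on a slightly larger compact
set. For $|y|>ct$ we use the trivial bound $|\tilde\Pi|\le Ct$. This
gives $\|e_j\|_\cK\la1/t+\sqrt{t/V}$. In the same way,
Eq.~(\ref{inf}) shows that the corresponding integral of
$|\tilde\Pi_{j,\infty}|$ is bounded on $\cK$. Therefore
\[
|{\cal A}_{L,t}-{\cal A}_{\infty,t}|\le
C\Bigl[\prod_j(1+e_j)-1\Bigr],
\]
and $\min(1,|{\cal A}_{L,t}-{\cal A}_{\infty,t}|)\le C\sum_je_j$.
This proves Eq.~(\ref{chainb}). Tadpole factors obey
Eq.~(\ref{tad}) and may be included without changing the bound.

\section{Comparison with other work}

Ni\'egawa \cite{nie} and Ni\'egawa, Okano and Ozaki \cite{noo} give
the finite-volume rules for all diagrams, but do not estimate the
resulting sums. Equations (\ref{main}), (\ref{point}) and
(\ref{chainb}) supply this estimate for the diagrams treated here.
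Section~5 shows that the absence of corrections, read as a statement
about values, requires a restriction on $t$.

Bulava {\em et al.}\ \cite{bul} and Bresciani, Bruno and Hansen
\cite{bbh} obtain exponentially small corrections for massive
two-particle states at zero temperature and fixed smearing width. The
latter work includes final-state interactions. Our result concerns
massless quanta and widths down to $V^{-1+\delta}$, where a large
number of images contribute and must cancel.

The failure of the golden rule at the inverse level spacing is
familiar from models with equally spaced or random levels
\cite{zl,mmah}. Here no statistical assumption is made on the levels.

The closest rigorous results known to us come from wave turbulence.
For the dispersion law $k^2$, Buckmaster, Germain, Hani and Shatah
\cite{bghs} show that the four-wave collision sum approaches its
integral almost up to $t\sim L^3$ in a three-dimensional box with
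generic side ratios. For the cube their range ends at $L^2$. Their
result holds with one of the four momenta fixed, whereas
Eq.~(\ref{point}) sums over all four. For the dispersion law $k$ we
reach the full range in the cube itself, with a sharp error, and we
also cover reactions with only two quanta.

Decoupling has been combined with the counting of lattice momenta in
caps by Bourgain and Demeter \cite{bd} and by Germain and Rydin
Myerson \cite{gm}. Long-time estimates for the Schr\"odinger equation
on tori are studied in \cite{dgg}. The positivity argument of
Sec.~3.3 is a standard device for mean values of exponential sums.
The step specific to Sec.~3 is to stop the decoupling at about
$R^2/V$ sectors and to count images in position space. Their overlaps
are then governed by Eq.~(\ref{count}).

We have not treated self-energy insertions, general vertex
corrections, massive quanta, or other boundary conditions and
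ensembles. The lower bound on the mean square is proved only for even
$\ell$ and $t\ge CV$. For odd $\ell$ the rate may remain valid beyond
$t\sim V$.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix A\quad Proof of Equation (\ref{count})}

We first remove $\xi$. Expand $m^3$ as a sum over triples
$(\bn_1,\bn_2,\bn_3)$. Suppose that some $\bz_0$ in the unit ball
satisfies the three inequalities of a triple. Any other such $\bz$
then obeys $|\bz-\bz_0|\le2$ and $|(\bz-\bz_0)\cdot\bn_i|\le2h$.
Hence
\begin{equation}
\int_{|\bz|\le1}d^3z\,m^3\le\int_{|\bz|\le2}d^3z\,m_0^3 ,
\end{equation}
where $m_0(\bz)$ is the number of nonzero integer points in the
convex body
\[
U_\bz=\{{\bf y}:\ |{\bf y}|\le d,\ |\bz\cdot{\bf y}|\le2h\}.
\]

Suppose that $m_0>0$, and let $H$ be the subspace spanned by these
points. Let $j$ be its dimension and $|H|$ the covolume of
${\mathbb Z}^3\cap H$ in $H$. We use Blichfeldt's inequality
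\cite{bli},
\[
m_0+1-j\le j!\,{\rm vol}_j(U_\bz\cap H)/|H| .
\]
It holds because the convex hull of the $m_0+1$ integer points can be
divided into at least $m_0+1-j$ lattice simplices, each of volume at
least $|H|/j!$. Since $m_0\ge j$, the left-hand side is at least
$m_0/j$. With $\bz_H$ the orthogonal projection of $\bz$ on $H$, we
obtain
\begin{equation}
m_0(\bz)\le\frac{Cd^{\,j-1}}{|H|}\min\Bigl(d,\frac h{|\bz_H|}\Bigr).
\label{bl}
\end{equation}

We bound $m_0^3$ by the sum of the cubes of the right-hand side over
all subspaces $H$ spanned by integer vectors of length at most $d$.
For a fixed $H$, direct integration gives
\begin{equation}
\int_{|\bz|\le2}d^3z\;d^{\,3(j-1)}\min\Bigl(d,\frac h{|\bz_H|}\Bigr)^3
\le
\begin{cases}
C\mu^j,&j=1,2,\\
C\mu^3\ln(2d/h),&j=3.
\end{cases}
\label{intH}
\end{equation}

A line is determined by a primitive integer vector of length
$|H|\le d$. A plane is determined by a primitive integer normal of
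length $|H|\le d^2$. In both cases
\begin{equation}
\sum_H|H|^{-3}\le\sum_{0<|\bn|\le d^2}|\bn|^{-3}\le C\ln(2d).
\label{sumH}
\end{equation}
For $j=3$ there is one subspace, with $|H|=1$. Combining
Eqs.~(\ref{bl})--(\ref{sumH}) and using $\mu^2\le\mu+\mu^3$ proves
Eq.~(\ref{count}).
\begin{flushright}Q.E.D.\end{flushright}

\end{document}
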